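\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rings of spikes without symmetry]{Rings of spikes without symmetry: a short proof of the theorem of del Pino, Wei and Yao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
-\Delta u+V(x)u=u^p,\qquad u\in H^1(\R^2),
\]
for a positive potential with $V(x)=V_\infty+a|x|^{-m}+O(|x|^{-m-\sigma})$ at infinity, $a>0$, and with no symmetry. Del Pino, Wei and Yao found infinitely many positive solutions when $\min\{1,\frac{p-1}{2}\}m$ and $\sigma$ both exceed $2$. We give a short proof of their theorem, which only needs these two numbers to exceed $1$. Their intermediate reduction is replaced by an elementary inequality for a quadratic form and an application of Brouwer's theorem.
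\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

This paper is about the number of solutions of
\begin{equation}\label{eq}
-\Delta u+V(x)u=u^p,\qquad u>0\ \text{ in }\R^2,\qquad u\in H^1(\R^2),
\end{equation}
where $p>1$. Its solutions are profiles of standing waves of the focusing nonlinear Schr\"odinger equation. We assume throughout that
\begin{equation}\label{V0}
V\text{ is bounded and locally H\"older continuous},\qquad \inf V>0,
\end{equation}
and that, for some positive constants $V_\infty,a,m,\sigma$,
\begin{equation}\label{V1}
V(x)=V_\infty+a|x|^{-m}+O(|x|^{-m-\sigma})\qquad\text{as }|x|\to\infty .
\end{equation}
The energy of the problem is
\[
\E(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)-\frac1{p+1}\int u_+^{p+1}.
\]

For radial $V$ and $m>1$, Wei and Yan \cite{WY} obtained infinitely many solutions by placing spikes at the vertices of a large regular polygon; see \cite{DS1} for a min-max approach. They conjectured that the symmetry of $V$ is unnecessary. Cerami, Passaseo and Solimini \cite{CPS}, and then Ao and Wei \cite{AW}, treated non-symmetric potentials that are close to a constant. Del Pino, Wei and Yao \cite[Theorem 1.1]{dPWY} proved the conjecture in the plane when
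\begin{equation}\label{old}
\min\Big\{1,\frac{p-1}2\Big\}m>2,\qquad \sigma>2 .
\end{equation}
Constrained min-max methods were applied to the planar problem by Devillanova and Solimini \cite{DS2}, and in all dimensions by Molle and Passaseo \cite{MP}, who require the angular oscillation of $V$ to decay exponentially. Recently He, Liu, Wang and Wu \cite{HLWW} extended the method of \cite{dPWY} to systems and, still under \eqref{old}, to higher dimensions without symmetry.

We give a short proof of the following statement, which contains the theorem of del Pino, Wei and Yao.

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{V0} and \eqref{V1} with
\begin{equation}\label{new}
\min\Big\{1,\frac{p-1}2\Big\}m>1,\qquad \sigma>1 .
\end{equation}
Then \eqref{eq} has a sequence of non-radial solutions whose energies tend to infinity.
\end{theorem}

The difficulty is that the positions of $K$ spikes must be adjusted independently, with $K\to\infty$, and that the leading part of the reduced energy is degenerate under rotations. In \cite{dPWY,HLWW} a first reduction in weighted $L^\infty$ spaces is followed by a second one, which finds the positions as $C^1$ functions of the rotation. The second reduction needs estimates for the derivatives of all error terms. It also needs a bound for the inverse of a block circulant matrix, which is obtained from its spectrum and from Green functions.

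Our proof has no second reduction. In logarithmic coordinates the reduced energy is a $C^1$-small perturbation of an explicit quadratic form. This form is visibly positive on the deformations that preserve the sides of the polygon, and negative on a complementary subspace. A topological lemma then gives critical points in all the variables at once, including the rotation. The first reduction is also shorter. It takes place in the fixed space $H^2$, without weights or constraints, and no bound on the derivative of the correction is used. Apart from textbook results, we quote only the classical properties of the ground state in Lemma \ref{ground}.

We use the following conventions.
\begin{itemize}
\item $\R^2$ is identified with $\C$, a dot between vectors is the real scalar product, and $\TT=\R/2\pi\mathbb Z$. Integrals are over $\R^2$.
\item $K$ is a large integer, and the indices $j,k\in\{1,\dots,K\}$ are read cyclically. The positive constants $c,C$ and the symbols $O(\cdot)$, $o(1)$ are uniform in $K$ and in the positions of the spikes.
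\item $\chi:\R^2\to[0,1]$ is a fixed smooth radial function, equal to $1$ on $B_1$ and supported in $B_2$.
\end{itemize}

\section{Description of the construction}

After scaling, $V_\infty=1$. Let $w$ be the positive radial solution of $-\Delta w+w=w^p$ in $H^1(\R^2)$. For $Q=(Q_1,\dots,Q_K)\in\C^K$ put
\[
w_j=w(\cdot-Q_j),\qquad U=\sum_j w_j .
\]
When the points form a large ring, the energy of $U$ is governed by
\[
J(Q)=a_0\sum_j|Q_j|^{-m}-\sum_j W(|Q_{j+1}-Q_j|),
\]
where
\[
a_0=\frac a2\int w^2,\qquad W(s)=\int w^p(x)\,w(x+se_1)\,dx .
\]
A regular $K$-gon of radius $R$ and side $d$ is critical for $J$ if
\begin{equation}\label{balance}
ma_0R^{-m}=-d\,W'(d),\qquad d=2R\sin\frac\pi K .
\end{equation}
By Lemma \ref{inter} below we can fix a solution of \eqref{balance} with
\begin{equation}\label{dR}
d=(m+o(1))\ln K,\qquad R=\Big(\frac m{2\pi}+o(1)\Big)K\ln K .
\end{equation}
The polygon comes from \cite{WY}. The balancing condition \eqref{balance} and the rotation angle $\alpha$ used below are as in \cite{dPWY}.

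Let $\kappa=\min\{1,\frac{p-1}2\}$. By \eqref{new} we can fix $\mu$, and then $\eta\in(0,\frac12)$, such that
\begin{equation}\label{mu}
1<\mu<\min\{3,\sigma,\kappa m\},\qquad (1-\eta)^2(1+\kappa)m>m+\mu .
\end{equation}
Our configuration space $\Lambda_K$ is the open set of those $Q\in\C^K$ for which
\begin{gather*}
|Q_j|>R/2,\qquad |Q_j-Q_k|>(1-\eta)d\quad\text{if }k\ne j,\\
|Q_j-Q_k|>2(1-\eta)d\quad\text{if }k\ne j,\,j\pm1 .
\end{gather*}
Theorem \ref{main} is a consequence of the following more precise result.

\begin{theorem}\label{precise}
Assume \eqref{V0}, \eqref{V1} and \eqref{new}, with $V_\infty=1$. For every large $K$, problem \eqref{eq} has at least two non-radial solutions $u=U+\phi$ such that $\|\phi\|_{H^2}=o(1)$,
\[
Q_j=Re^{i(\alpha+2\pi j/K)}+O\big(K^{2-\mu}(\ln K)^{m+3}\big)\quad\text{for some }\alpha\in\TT,
\]
and
\[
\E(u)=K\Big(\frac12-\frac1{p+1}\Big)\int w^{p+1}+o(1).
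\]
\end{theorem}

\begin{remark}
Under \eqref{old} we may take $\mu>2$, so the spikes lie within $o(1)$ of the vertices of a regular polygon, as in \cite{dPWY}. That paper also controls the second differences of the displacements. We neither need nor prove such a bound.
\end{remark}

The proof has three steps.

\smallskip\noindent
\textbf{Step 1: Reduction to finite dimensions.} In Section \ref{sec:LS} we construct a function $F$ on $\Lambda_K$ whose critical points give solutions of \eqref{eq}.

\smallskip\noindent
\textbf{Step 2: Comparison with a quadratic form.} In Section \ref{sec:red} we show that near the rotated polygons the gradient of $F$, suitably normalized, is close to that of a nondegenerate quadratic form $T$.

\smallskip\noindent
\textbf{Step 3: Finding critical points.} In Section \ref{sec:proof} we truncate the remainder, find critical points of the truncated function, and check that the truncation is inactive there.

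\section{Preliminaries}

The first lemma is classical. See \cite{BL} for existence, \cite{GNN} for the decay, \cite{Kw} for uniqueness and \cite[Appendix C]{NT} for the kernel.

\begin{lemma}\label{ground}
The equation $-\Delta w+w=w^p$ has a unique positive radial solution in $H^1(\R^2)$. It is smooth, $s^{1/2}e^{s}w(s)$ has a finite positive limit as $s\to\infty$, and $w'(s)/w(s)\to-1$. The bounded solutions of $-\Delta\phi+\phi-pw^{p-1}\phi=0$ are the functions $q\cdot\nabla w$, $q\in\R^2$.
\end{lemma}

The radial equation and its derivative then give $w^{(l)}(s)/w(s)\to(-1)^l$ for $l\le3$. In particular $|\nabla^lw|\le Cw$ for $l\le 3$.

\begin{lemma}\label{inter}
There is $\gamma>0$ such that $W^{(l)}(s)/w(s)\to(-1)^l\gamma$ as $s\to\infty$, for $0\le l\le3$. For large $K$, \eqref{balance} has a solution satisfying \eqref{dR}.
\end{lemma}

\begin{proof}
The quotient $\partial_1^lw(x+se_1)/w(s)$ tends to $(-1)^le^{-x_1}$ and is bounded by $C(1+|x|)^{1/2}e^{|x|}$. Since $p>1$, dominated convergence gives the first claim, with $\gamma=\int w^pe^{-x_1}$. Condition \eqref{balance} reads $-d^{m+1}W'(d)=ma_0(2\sin\frac\pi K)^m$. The left side is $e^{-(1+o(1))d}$ as $d\to\infty$, so the intermediate value theorem gives the second claim.
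\end{proof}

Define $\eps>0$ and $\delta>0$ by $\eps^2=K^{1-m-\mu}$ and $\delta=e^{-(1-\eta)^2d}$. By \eqref{dR} and \eqref{mu}, for large $K$,
\begin{equation}\label{small}
K\delta^2\le K\delta^{1+\kappa}\le\eps^2,\qquad KR^{-2m}\le KR^{-m-\mu}\le\eps^2,\qquad K\eps^2=o(1).
\end{equation}
All interactions between spikes will be controlled by the function $\Theta=\sum_{j\ne k}w_jw_k$.

\begin{lemma}\label{sums}
Let $Q\in\Lambda_K$ and $S(x)=\sum_je^{-\eta|x-Q_j|}$. Then
\begin{gather}
U\le CS\le C,\qquad \Theta\le C\delta S,\qquad \int|V-1|^lS\le CKR^{-lm}\quad(l=0,1,2),\label{S}\\
\sum_{j:\ |x-Q_j|\ge t}w_j(x)\le Ce^{-(1-\eta)t}\qquad(x\in\R^2,\ t\ge0).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The discs $B_1(Q_j)$ are disjoint, so $S(x)\le C\int e^{-\eta|x-y|}dy\le C$. Together with $w_j\le Ce^{-|x-Q_j|}$ this gives the bound for $U$ and \eqref{tail}. For $j\neq k$ we have $|x-Q_j|+|x-Q_k|\ge(1-\eta)d$, whence $\Theta\le C\delta S^2\le C\delta S$. Finally, $|V-1|\le CR^{-m}$ on $B_{R/4}(Q_j)$, and the integral of $e^{-\eta|x-Q_j|}$ outside this disc is $O(e^{-\eta R/8})$.
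\end{proof}

The error of the approximation is $-\Delta U+VU-U^p=E_1-E_2$, where
\[
E_1=(V-1)U,\qquad E_2=U^p-\sum_jw_j^p\ge0 .
\]
We also put $E_3=\sum_jw_j\,\big|E_2-pw_j^{p-1}(U-w_j)\big|$.

\begin{lemma}\label{error}
For $Q\in\Lambda_K$ we have $\int(E_1^2+E_2^2+E_3)\le C\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{small} and \eqref{S}, both $\int E_1^2$ and $\int\Theta^{1+\kappa}$ are $O(\eps^2)$. So it suffices to prove the pointwise bound $E_2^2+E_3\le C\Theta^{1+\kappa}$.

Fix $x$, let $t_j=w_j/U$, let $t_k$ be the largest of these numbers, and put $s=1-t_k=\sum_{j\ne k}t_j$. Then
\[
s\le\sum_jt_j(1-t_j)=\frac{\Theta}{U^2},\qquad \theta:=\frac{E_2}{U^p}=1-t_k^p-\sum_{j\ne k}t_j^p\in[0,ps].
\]
Since $1+\kappa\le\min\{2,p\}$, Taylor's formula at $t_k$ gives $|\theta-pt_k^{p-1}(1-t_k)|\le Cs^{1+\kappa}$. For $j\ne k$ we have $|\theta-pt_j^{p-1}(1-t_j)|\le Cs^\kappa$, and these $t_j$ add up to $s$. Hence $E_2^2+E_3\le CU^{p+1}s^{1+\kappa}$. As $U$ is bounded and $p+1\ge2(1+\kappa)$, this is at most $C(U^2s)^{1+\kappa}\le C\Theta^{1+\kappa}$.
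\end{proof}

\section{The Lyapunov--Schmidt reduction}\label{sec:LS}

Instead of imposing orthogonality conditions, we remove the approximate kernel by adding a term of finite rank. This is a variational form of Schmidt's device in bifurcation theory \cite{VT}. The quantities $c_j$ below play the role of the local barycenters in \cite{CPS}.

Since $\partial_1w$ and $\partial_2w$ are linearly independent on $B_1$, we can fix $Z\in C_c^\infty(B_1;\R^2)$ with
\begin{equation}\label{Z}
\int(q\cdot\nabla w)\,Z=q\qquad\text{for all }q\in\R^2 .
\end{equation}
For $Q\in\Lambda_K$ and $\phi\in H^2(\R^2)$ let
\[
Z_j=Z(\cdot-Q_j),\qquad c_j=\int\phi Z_j\in\R^2,\qquad P\phi=\sum_jc_j\cdot Z_j,
\]
and
\[
G(Q,\phi)=\E(U+\phi)+\frac12\sum_j|c_j|^2 .
\]
With $u=U+\phi$, the equation $\partial_\phi G=0$ is
\begin{equation}\label{pen}
-\Delta u+Vu-u_+^p+P\phi=0 .
\end{equation}

\begin{proposition}\label{reduction}
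For large $K$ there is a $C^1$ map $Q\mapsto\phi_Q$ from $\Lambda_K$ to $H^2$ such that $\phi_Q$ solves \eqref{pen} and $\|\phi_Q\|_{H^2}\le C\eps$. The function $F(Q)=G(Q,\phi_Q)$ is of class $C^2$. If $F'(Q)=0$, then $u=U+\phi_Q$ solves \eqref{eq} and $F(Q)=\E(u)$.
\end{proposition}

\subsection{Linear analysis}
Let $L=-\Delta+V-pU^{p-1}$ and $A=L+P$.

\begin{lemma}\label{linear}
For large $K$ and $Q\in\Lambda_K$, the operator $A:H^2\to L^2$ is invertible and $\|A^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Consider first $A_*\phi=-\Delta\phi+\phi-pw^{p-1}\phi+c_*\cdot Z$, where $c_*=\int\phi Z$. If $A_*\phi=0$, testing with $c_*\cdot\nabla w$ gives $|c_*|^2=0$ by \eqref{Z}. Then $\phi=q\cdot\nabla w$ by Lemma \ref{ground}, and $q=c_*=0$. Thus $A_*$ is an injective compact perturbation of $-\Delta+1$, and so it is invertible. Let $A_j$ be its translate to $Q_j$. The operator $A_0=-\Delta+V$ is invertible by \eqref{V0}.

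Put $\chi_j=\chi(8(\cdot-Q_j)/d)$ for $1\le j\le K$, and $\chi_0=1-\sum_{j\ge1}\chi_j$. Every point lies in the support of at most two of these $K+1$ functions. By \eqref{V1} and \eqref{tail}, $V-1$ and $U^{p-1}-w_j^{p-1}$ are $o(1)$ on the support of $\chi_j$ for $j\ge1$, and $U=o(1)$ on the support of $\chi_0$. Moreover $\chi_jZ_k$ equals $Z_k$ if $j=k$ and vanishes otherwise. Hence the nonlocal terms cancel in
\[
A_j(\chi_j\phi)-\chi_jA\phi=-2\nabla\chi_j\cdot\nabla\phi-\phi\Delta\chi_j+o(1)\chi_j\phi\qquad(0\le j\le K).
\]
Since $|\nabla\chi_j|+|\Delta\chi_j|\le C/d$, we obtain
\[
\|\phi\|_{H^2}^2\le2\sum_{j=0}^K\|\chi_j\phi\|_{H^2}^2\le C\sum_{j=0}^K\|A_j(\chi_j\phi)\|_{L^2}^2\le C\|A\phi\|_{L^2}^2+o(1)\|\phi\|_{H^1}^2 .
\]
So $\|\phi\|_{H^2}\le C\|A\phi\|_{L^2}$. As $A$ is a compact perturbation of $A_0$, it is also onto.
\end{proof}

\subsection{Nonlinear analysis}
Given $q\in\C^K$, we write $|q|_\infty=\max_j|q_j|$, and a dot over a function denotes its derivative with respect to $Q$ in the direction $q$. Thus $\dot w_j=-q_j\cdot\nabla w_j$ and $\dot U=\sum_j\dot w_j$.

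\begin{proof}[Proof of Proposition \ref{reduction}]
Equation \eqref{pen} is equivalent to
\[
\phi=A^{-1}\big(E_2-E_1+N(\phi)\big),\qquad N(\phi)=(U+\phi)_+^p-U^p-pU^{p-1}\phi .
\]
By Lemmas \ref{error} and \ref{linear}, $\|A^{-1}(E_2-E_1)\|_{H^2}\le C_0\eps$. Since $H^2\subset L^\infty$ and $U\le C$, the map $N:H^2\to L^2$ has Lipschitz constant $o(1)$ on the ball $\|\phi\|_{H^2}\le2C_0\eps$. The contraction principle gives a unique solution $\phi=\phi_Q$ in this ball, and it lies in the interior. The left side of \eqref{pen} is a $C^1$ map from $\Lambda_K\times H^2$ to $L^2$, and its derivative $A-N'(\phi)$ in $\phi$ is invertible. By the implicit function theorem, $\phi_Q$ is $C^1$ in $Q$.

Because $\partial_\phi G(Q,\phi_Q)=0$, we have
\begin{equation}\label{dF}
F'(Q)q=\E'(u)\dot U+\sum_jc_j\cdot\int\phi\dot Z_j=\sum_jc_j\cdot\int\big(\phi\dot Z_j-\dot UZ_j\big),
\end{equation}
where the second equality uses \eqref{pen}. The last expression is $C^1$ in $Q$, so $F$ is $C^2$. By \eqref{Z} and \eqref{tail},
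\[
\int\big(\phi\dot Z_j-\dot UZ_j\big)=q_j+o(1)|q|_\infty ,
\]
so these $K$ integrals form an invertible linear function of $q$. Therefore $F'(Q)=0$ forces all $c_j$ to vanish. In that case $F(Q)=\E(u)$ and $-\Delta u+Vu=u_+^p$. Testing with $u_-$ shows that $u\ge0$, and $u(Q_1)=w(0)+o(1)>0$. By elliptic regularity and the strong maximum principle, $u$ is a positive classical solution.
\end{proof}

\section{The reduced problem}\label{sec:red}

\subsection{The gradient of the reduced energy}

\begin{lemma}\label{gradient}
For $Q\in\Lambda_K$ and $q\in\C^K$ we have $|F'(Q)q-J'(Q)q|\le C\eps^2|q|_\infty$.
\end{lemma}

\begin{proof}
Let $|q|_\infty=1$, so that $|\dot w_j|\le Cw_j$. The supports of the $Z_j$ are disjoint, so the first formula in \eqref{dF} gives
\[
F'(Q)q=\int(E_1-E_2)\dot U+\int\phi\,L\dot U-\int N(\phi)\dot U+O(\|\phi\|_{L^2}^2).
\]
From $L\dot w_j=\big(V-1-p(U^{p-1}-w_j^{p-1})\big)\dot w_j$ we get $|L\dot U|\le C(|E_1|+E_2)$. Next, $|N(\phi)|\le CU^{p-2}\phi^2$ where $|\phi|\le U/2$, and $|N(\phi)|\le C|\phi|^p$ elsewhere. In both cases $U|N(\phi)|\le C\phi^2$. By Lemma \ref{error}, all the terms containing $\phi$ are therefore $O(\eps^2)$.

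By the bound for $E_3$ and the definition of $W$,
\[
\int E_2\dot U=\sum_{j\ne k}\int pw_j^{p-1}\dot w_jw_k+O(\eps^2)=\sum_{j\ne k}q_j\cdot\nabla_{Q_j}W(|Q_j-Q_k|)+O(\eps^2).
\]
The pairs with $k=j\pm1$ give the derivative of $\sum_jW(|Q_{j+1}-Q_j|)$. By Lemma \ref{inter} and \eqref{tail}, the other pairs contribute $O(K\delta^2)=O(\eps^2)$.

It remains to treat $E_1$. By \eqref{S} and \eqref{small}, $\int|V-1|\Theta\le CKR^{-m}\delta\le C\eps^2$. Hence
\[
\int E_1\dot U=-\frac12\sum_j\int\big(V(Q_j+y)-1\big)\,q_j\cdot\nabla(w^2)(y)\,dy+O(\eps^2).
\]
Let $\pi_j(y)$ be the Taylor polynomial of degree two of $a|Q_j+y|^{-m}$ at $y=0$. Then
\begin{equation}\label{taylor}
V(Q_j+y)-1=\pi_j(y)+O\big(R^{-m-\mu}(1+|y|)^{m+3}\big).
\end{equation}
For $|y|\le R/4$ this follows from \eqref{V1}, and for $|y|>R/4$ both $V-1$ and $\pi_j$ are $O(|y|^2/R^2)$. Insert \eqref{taylor} and integrate by parts. Since $\nabla\pi_j$ is affine and $w$ is even, we find
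\[
\int E_1\dot U=a_0\sum_jq_j\cdot\nabla_{Q_j}|Q_j|^{-m}+O(\eps^2).\qedhere
\]
\end{proof}

\subsection{Logarithmic coordinates}
Let $h=2\pi/K$. For a cyclic sequence $z=f+ig\in\C^K$, with $f$ and $g$ real, write
\[
\av z=\frac1K\sum_jz_j,\qquad z_j'=\frac{z_{j+1}-z_j}h,\qquad \hat f_j=\frac{f_j+f_{j+1}}2,\qquad \ell(z)=\hat f+g' .
\]
Operations on sequences are taken entrywise. Let $X$ be the real vector space $\{z\in\C^K:\av g=0\}$. The formula
\[
Q_j(\alpha,z)=R\exp(i\alpha+ijh+z_j)
\]
defines a local diffeomorphism from $\TT\times X$ to $\C^K$.

The map $Dz=z'+\av z$ preserves the mean and is an automorphism of $X$. We use it to define discrete analogues of the norms of $W^{1,1}$, $W^{1,2}$ and $W^{1,\infty}$:
\[
\|z\|_1=\av{|Dz|}\ \le\ \|z\|_2=\av{|Dz|^2}^{1/2}\ \le\ \|z\|_\infty=\max_j|(Dz)_j| .
\]
Since $\av{z'}=0$ and $|z_j-z_k|\le2\pi\av{|z'|}$, they satisfy
\begin{equation}\label{norms}
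\max_j|z_j|+\av{|z'|}\le C\|z\|_1,\qquad \|z\|_2^2=\av{|z'|^2}+|\av z|^2,\qquad \max_j|z'_j|\le2\|z\|_\infty .
\end{equation}
Finally, define a symmetric bilinear form on $X$ by
\[
T(z,\zeta)=\big\langle m\re z\,\re\zeta+\re(z'\zeta')-b\,\ell(z)\ell(\zeta)\big\rangle,\qquad b=-1-\frac{d\,W''(d)}{W'(d)} .
\]
By Lemma \ref{inter}, $b=(1+o(1))d$.

\begin{lemma}\label{expansion}
Let $r=K^{(1-\mu)/2}$ and let $K$ be large. If $\|z\|_\infty\le4r$, then $Q(\alpha,z)\in\Lambda_K$, and the function $\rho$ defined by
\[
\frac{F(Q(\alpha,z))}{Kma_0R^{-m}}=\frac12T(z,z)+\rho(\alpha,z)
\]
satisfies $|\partial_z\rho(\alpha,z)\zeta|\le Cd^{m+1}r^2\|\zeta\|_1$ for all $\zeta\in X$.
\end{lemma}

\begin{proof}
By \eqref{norms}, $|z_j|\le Cr$ and $|z_j-z_k|\le Cr|e^{ijh}-e^{ikh}|$. So the numbers $|Q_j|$ and $|Q_j-Q_k|$ differ by a factor $1+O(r)$ from their values at $z=0$. The regular polygon has sides $d$ and diagonals at least $2d\cos\frac\pi K$. Hence $Q\in\Lambda_K$.

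The direction $\zeta$ corresponds to $q_j=Q_j\zeta_j$, and $|q|_\infty\le CR\|\zeta\|_1$. By Lemma \ref{gradient}, replacing $F$ by $J$ changes $\partial_z\rho\,\zeta$ by at most
\[
C\eps^2K^{-1}R^{m+1}\|\zeta\|_1\le Cd^{m+1}r^2\|\zeta\|_1 .
\]
To differentiate $J$, note that $|Q_j|=Re^{f_j}$ and $|Q_{j+1}-Q_j|=de^{\lambda_j}$, where
\[
\lambda=\hat f+\re\psi(z'),\qquad \psi(t)=\log\frac{\sinh(h(i+t)/2)}{\sinh(hi/2)},\qquad\psi(0)=0 .
\]
Let $\xi=\re\zeta$ and $\omega(\lambda)=e^\lambda W'(de^\lambda)/W'(d)$. By \eqref{balance},
\begin{equation}\label{dJ}
\frac{J'(Q)q}{Kma_0R^{-m}}=\Big\langle-e^{-mf}\xi+\omega(\lambda)\big(\hat\xi+\re(\psi'(z')\zeta')\big)\Big\rangle .
\end{equation}
Since $\mu<3$, we have $h\le r$. Thus for $t=O(r)$,
\[
\psi'(t)=\frac h2\coth\frac{h(i+t)}2=\frac1{i+t}+O(h^2)=-i+t+O(r^2),
\]
and in particular $\lambda=\ell(z)+O(r^2)$. Also $\omega(0)=1$ and $\omega'(0)=-b$, and Lemma \ref{inter} gives $|\omega''|\le Cd^2$ on $[-1/d,1/d]$. Therefore
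\begin{gather*}
e^{-mf}=1-mf+O(r^2),\qquad \omega(\lambda)=1-b\,\ell(z)+O(d^2r^2),\\
\hat\xi+\re(\psi'(z')\zeta')=\ell(\zeta)+\re(z'\zeta')+O(r^2|\zeta'|).
\end{gather*}
So \eqref{dJ} equals $\av{\ell(\zeta)-\xi}+T(z,\zeta)+O(d^2r^2\|\zeta\|_1)$. The first term is zero, and $d^2\le d^{m+1}$.
\end{proof}

\subsection{The invertibility of $T$}
The form $T$ corresponds to the matrix of the same name in \cite{dPWY}, where the combination $f+g'$ and the coefficient $m-1$ appear in a limiting system of differential equations. We estimate $T$ directly. Its negative directions are the angles and the mean radius, which are also the variables maximized in \cite{MP}.

\begin{lemma}\label{T}
Let $K$ be large. If $z\in X$ and $|T(z,\zeta)|\le M\|\zeta\|_1$ for all $\zeta\in X$, then $\|z\|_\infty\le CdM$. In particular $T$ is nondegenerate.
\end{lemma}

\begin{proof}
Put $f_+=f-\av f$. As $\hat f_+$ has mean zero, there is a real sequence $g_+$ of mean zero with $g_+'=-\hat f_+$. Let $z_+=f_++ig_+$ and $z_-=z-z_+=\av f+ig_-$. We have $\ell(z_+)=0$, $\av{z_+}=0$ and $\av{(g_+')^2}\le\av{f_+^2}$. Since $m>1$ and $b\to\infty$, it follows that
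\begin{align*}
T(z_+,z_+)&=\av{mf_+^2+(f_+')^2-(g_+')^2}\ge\av{(f_+')^2+(m-1)(g_+')^2}\ge c\|z_+\|_2^2,\\
T(z_-,z_-)&=-(b-m)\av f^2-(b+1)\av{(g_-')^2}\le-c\|z_-\|_2^2 .
\end{align*}
By the symmetry of $T$,
\[
c\big(\|z_+\|_2^2+\|z_-\|_2^2\big)\le T(z,z_+-z_-)\le M\big(\|z_+\|_2+\|z_-\|_2\big).
\]
Hence $|\av z|\le\|z\|_1\le\|z\|_2\le CM$.

By \eqref{norms}, each term of $T(z,\zeta)$ that contains at most one difference quotient is $O(d\|z\|_1\|\zeta\|_1)$. The remaining terms thus satisfy
\[
\big|\av{f'\re\zeta'-(b+1)g'\im\zeta'}\big|\le CdM\|\zeta\|_1 .
\]
Fix $j$, and let $\zeta$ be the real sequence of mean zero for which $\zeta'$ equals $K-1$ at $j$ and $-1$ elsewhere. Then $\|\zeta\|_1\le2$. Testing with $\zeta$ and with $i\zeta$ gives $|f_j'|+|g_j'|\le CdM$.
\end{proof}

\section{Proof of Theorem \ref{main}: a topological argument}\label{sec:proof}

The next lemma is the simplest case of an argument of Conley and Zehnder \cite{CZ}. We include a proof.

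\begin{lemma}\label{CZ}
Let $T$ be a nondegenerate symmetric bilinear form on a finite-dimensional real vector space $X$. Let $\Phi(\alpha,z)=\frac12T(z,z)+\varrho(\alpha,z)$, where $\varrho\in C^2(\TT\times X)$ has bounded gradient. Then either $\Phi$ has two distinct critical values, or it has a critical point in $\{\alpha_0\}\times X$ for every $\alpha_0\in\TT$.
\end{lemma}

\begin{proof}
Choose coordinates $z=(x,y)$ in which $T(z,z)=|x|^2-|y|^2$, and let $|\nabla\varrho|\le M$. The gradient flow
\[
\frac{d\alpha}{dt}=\partial_\alpha\varrho,\qquad \frac{dx}{dt}=x+\nabla_x\varrho,\qquad \frac{dy}{dt}=-y+\nabla_y\varrho
\]
is defined for all times, and variation of constants gives
\begin{equation}\label{flow}
|x(s)-e^{s-t}x(t)|\le M,\qquad |y(t)-e^{s-t}y(s)|\le M\qquad\text{for }s\le t .
\end{equation}
Fix $\alpha(0)=\alpha_0$ and $n\in\mathbb N$. By \eqref{flow}, the continuous map $(x(0),y(0))\mapsto e^{-n}(x(n),y(-n))$ differs from the identity by at most $2M$. By Brouwer's theorem it has a zero. Again by \eqref{flow}, the corresponding orbit satisfies $|x|,|y|\le M$ on $[-n,n]$. Letting $n\to\infty$ along a subsequence, we obtain an orbit that meets $\{\alpha_0\}\times X$ and is bounded for all times. If it is constant, it is a critical point. Otherwise $\Phi$ increases strictly along it, and the limits of $\Phi$ as $t\to\pm\infty$ are distinct critical values.
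\end{proof}

\begin{proof}[Proof of Theorems \ref{precise} and \ref{main}]
\emph{Existence.} For $t\in\C$ let $\tau(t)=t\chi(t/r)$, and define a smooth map $\Pi:X\to X$ by
\[
D(\Pi z)=\tau(Dz)-i\im\av{\tau(Dz)} .
\]
We have $|\tau|\le2r$ and $|\nabla\tau|\le C$. Consequently
\[
\|\Pi z\|_\infty\le4r,\qquad \|\partial_z\Pi(z)\zeta\|_1\le C\|\zeta\|_1,\qquad \Pi z=z\ \text{ if }\|z\|_\infty\le r .
\]
So Lemma \ref{CZ} applies to $\Phi(\alpha,z)=\frac12T(z,z)+\rho(\alpha,\Pi z)$, and $\Phi$ has critical points. At any of them, Lemma \ref{expansion} gives $|T(z,\zeta)|\le Cd^{m+1}r^2\|\zeta\|_1$ for all $\zeta\in X$. By Lemma \ref{T},
\begin{equation}\label{apriori}
\|z\|_\infty\le Cd^{m+2}r^2<r
\end{equation}
for large $K$, because $d=O(\ln K)$ and $r$ is a negative power of $K$. Thus $\Pi$ is the identity near $z$, and $Q(\alpha,z)$ is a critical point of $F$. By Proposition \ref{reduction}, $u=U+\phi_Q$ solves \eqref{eq}, and $\E(u)=Kma_0R^{-m}\Phi(\alpha,z)$. The stated location of the points $Q_j$ follows from \eqref{apriori}.

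\emph{Energy and shape.} The equation gives $\E(u)=(\frac12-\frac1{p+1})\int u^{p+1}$. Moreover
\[
|u^{p+1}-U^{p+1}|\le C(U|\phi|+\phi^2),\qquad 0\le U^{p+1}-\sum_jw_j^{p+1}=\sum_jw_j(U^p-w_j^p)\le C\Theta .
\]
By \eqref{S} and \eqref{small}, $\int u^{p+1}-K\int w^{p+1}=O(\sqrt K\eps+K\delta)=o(1)$. The circle $|x|=|Q_1|$ contains a point at distance $d/4$ from $Q_1$. There $u=o(1)$ by \eqref{tail}, while $u(Q_1)=w(0)+o(1)$. So $u$ is not radial. This proves Theorem \ref{main}.

\emph{Two solutions.} Distinct critical values of $\Phi$ give solutions of distinct energies. In the other case of Lemma \ref{CZ}, take critical configurations $Q$ and $\tilde Q$ with $\alpha=0$ and $\alpha=\pi/K$. Since $\av g=0$ on $X$, the arguments of $\prod_jQ_j$ and $\prod_j\tilde Q_j$ differ by $\pi$. If the two solutions were equal, then by \eqref{tail} each $Q_j$ would lie within $O(1)$ of some $\tilde Q_k$, and this matching would be a bijection. The two arguments would then differ by $O(K/R)=o(1)$ modulo $2\pi$, a contradiction.
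\end{proof}

\section{Generalizations and discussion}

Two variants of the theorem are noted in \cite{dPWY}. We list the changes that they require here.

\subsection{Differentiable expansions}
Suppose that, in addition, $\nabla V=\nabla(a|x|^{-m})+O(|x|^{-m-1-\sigma})$ at infinity. The inequality $\mu<\sigma$ was used only in \eqref{taylor}, where the constant term of $\pi_j$ plays no role. If this term is replaced by $V(Q_j)-1$, then $\mu<\sigma+1$ suffices. In this case Theorem \ref{main} holds for every $\sigma>0$.

\subsection{Higher dimensions}
Let $N\ge3$ and $p<\frac{N+2}{N-2}$, and let $V(x',x'')$ be even in $x''\in\R^{N-2}$. Place the $Q_j$ in $\R^2\times\{0\}$ and take all functions, including $Z$, even in $x''$. In this class the kernel in Lemma \ref{ground} is still spanned by $\partial_1w$ and $\partial_2w$. The power $\frac12$ in the decay of $w$ becomes $\frac{N-1}2$. To keep the embedding into $L^\infty$, replace $H^2$ and $L^2$ in Section \ref{sec:LS} by $H^2\cap W^{2,s}$ and $L^2\cap L^s$, with $s>N$. The localization in Lemma \ref{linear} applies to each exponent separately. Lemma \ref{sums} and the proof of Lemma \ref{error} give $|E_1|+E_2\le C\eps$ pointwise, so the error is $O(\eps)$ in $L^s$ as well. Sections \ref{sec:red} and \ref{sec:proof} are unchanged. For potentials that are not even, see \cite{HLWW}.

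\subsection{Remarks on condition \eqref{new}}
The force that $a|x|^{-m}$ exerts on a spike has size $R^{-m-1}$. Condition \eqref{new} makes the error per spike in Lemma \ref{gradient} smaller than this force. When $\sigma<1$, the remainder in \eqref{V1} can exert a larger force than the leading term. Our argument does not settle the conjecture of \cite{WY} for general potentials with $\sigma\le1$, nor when $(p-1)m\le2$.

\end{document}
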